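\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\CSAT}{\mathsf{CIRCUIT\text{-}SAT}}
\newcommand{\Dup}[1]{\mathsf{Dup}_{#1}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\EnumP}{\mathrm{EnumP}}
\newcommand{\IncP}{\mathrm{IncP}}
\newcommand{\DelayP}{\mathrm{DelayP}}
\newcommand{\tO}{\tilde{O}}

\title{On the Hierarchy of Incremental Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capelli and Strozecki proved that, under the Exponential Time Hypothesis ($\ETH$), the enumeration classes $\IncP_a$ form a strict hierarchy. We give a simpler proof, with a single padding and no induction. The separating problem lists the models of a circuit and one dummy element, all duplicated the same number of times. This number is chosen once, from the optimal exponent of satisfiability. The proof covers real exponents. It assumes only that circuit satisfiability needs time exponential in the number of inputs, which to our knowledge remains open after the recently announced refutations of $\ETH$.
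\end{abstract}

\noindent\textbf{Keywords:} enumeration, incremental time, hierarchy theorem, padding, satisfiability.

\section{Introduction}

An enumeration algorithm prints all the solutions of an instance, for example all the models of a Boolean formula. There may be exponentially many of them, so it is natural to ask how long we must wait for the first $m$. The class $\IncP_a$ contains the problems with efficiently checkable solutions for which this time is $m^a$ times a polynomial in the size of the input. Problems solvable with \emph{polynomial delay} lie in the first level, $\IncP_1$.

Incremental time and polynomial delay go back to Johnson, Yannakakis and Papadimitriou~\cite{JYP88}, and their structural theory is surveyed in~\cite{Str23}. Capelli and Strozecki~\cite[Section~4]{CS17} showed that $\ETH$ implies $\IncP_a \subsetneq \IncP_b$ for $a<b$. Theirs is the only direct proof of this theorem that we know. It pads $\SAT$ in two ways: dummy solutions pay for finding a first model, and $2^n$ copies of each model pay for an exhaustive search of the others. Assuming $\IncP_a=\IncP_b$, they turn a $\SAT$ algorithm of exponent $d$ into one of exponent $da/b$, repeat this by induction over a sequence of padded problems, and contradict $\ETH$ in the limit. More recently, Mary~\cite{Mary26} separated polynomial delay from incremental time by a natural problem, under the strong form of $\ETH$.

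In October 2026, subexponential algorithms for $3$-$\SAT$ were announced in~\cite{OAI26,Ant26} (see also~\cite{MP26}). They make the theorem, read literally, vacuously true, but they give no separation, and we do not use them. We prove the hierarchy from a weaker hypothesis, that $\CSAT$ needs time exponential in the number of inputs. Capelli and Strozecki already remarked, with reference to~\cite{AHWW16}, that this hypothesis is enough for their argument.

Our aim is to simplify the proof, and we make two changes. First, we start from the \emph{optimal} exponent $s$ of satisfiability, so there is no algorithm to improve and nothing to iterate. Second, we duplicate all solutions equally, so that each block of copies pays for finding the next one. This removes the second padding and the exhaustive search, and reduces the time analysis to the inequality $jN^b\le (jN)^b$.

The ingredients have earlier sources. Buying time with duplicated solutions, and deciding satisfiability by running an enumerator just past its dummy solutions, are ideas of~\cite{CS17}. Defining the exponent as an infimum is due to Impagliazzo and Paturi~\cite{IP01}. Finding a model by binary search is folklore.

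Sec.~\ref{sec:classes} fixes the definitions, and Sec.~\ref{sec:hier} contains the whole proof. No outside result is used.

\section{Complexity Classes}\label{sec:classes}

We use the model of~\cite{CS17}. Given a binary predicate $A$, write $A(x)$ for the set of $y$ such that $A(x,y)$ holds. A deterministic RAM \emph{enumerates} $A$ if, on input $x$, it outputs each element of $A(x)$ exactly once and stops right after its last output. We write $T(x,m)$ for the time it spends before the $m$th output, precomputation included. If $A(x)$ is empty, the machine stops in polynomial time.

\paragraph{The class EnumP.}
The problem of enumerating $A$ is in $\EnumP$ if $A(x,y)$ is decidable in polynomial time and the elements of $A(x)$ have size polynomial in $|x|$.

\paragraph{The classes IncP and DelayP.}
Both are obtained by bounding $T(x,m)$.

\begin{definition}[Incremental polynomial time]
Let $a\ge 0$ be real. A problem of $\EnumP$, with predicate $A$, is in $\IncP_a$ if there are a machine enumerating $A$ and a polynomial $p$ such that
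\[
T(x,m)\le m^a\,p(|x|)\qquad\text{for all $x$ and all $1\le m\le |A(x)|$.}
\]
The class $\IncP$ is the union of the $\IncP_a$.
\end{definition}

Clearly $\IncP_a\subseteq\IncP_b$ when $a<b$. A problem of $\EnumP$ is in $\DelayP$ if it can be enumerated with polynomial time before the first output and between consecutive outputs. Thus $\DelayP\subseteq\IncP_1$.

\section{Strict hierarchy by duplication}\label{sec:hier}

Below, $C$ is a Boolean circuit with $n$ inputs, $|C|\ge n$ is the length of its encoding, and $\tO$ hides a factor polynomial in the size of the instance. We read assignments as integers in $\{0,\dots,2^n-1\}$ and call $y$ a \emph{model} if $C(y)=1$. The problem $\CSAT$ asks whether $C$ has a model. Let
\[
s=\inf\bigl\{\,d\ge 0 : \CSAT \text{ can be decided in time } \tO(2^{dn})\,\bigr\}.
\]
Trying all assignments shows that $s\le 1$. $\ETH$ asserts that, for some $\epsilon>0$, no algorithm decides $3$-$\SAT$ on $n$ variables in time $\tO(2^{\epsilon n})$. A $3$-CNF formula is a circuit, so $\ETH$ implies $s>0$.

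Let $t>0$ be rational. On input $C$, the problem $\Dup{t}$ is to enumerate the set
\[
\bigl(\{-1\}\cup\{y : C(y)=1\}\bigr)\times\{1,\dots,N\},
\qquad\text{where } N=2^{\lceil tn\rceil}.
\]
Inputs which do not encode a circuit have no solution. Since $t$ is rational, $N$ can be written in binary in polynomial time, and $\Dup{t}\in\EnumP$.

The solutions come in blocks of size $N$: one for the dummy $-1$ and one for each model. In $\IncP_b$, a block buys time $N^b$, which pays for the next block as soon as $bt>s$. Conversely, learning whether there is a second block decides satisfiability.

\begin{lemma}\label{lem:upper}
If $b\ge 1$ and $bt>s$, then $\Dup{t}\in\IncP_b$.
\end{lemma}

\begin{proof}
As $bt>s$, we can decide $\CSAT$ in time $\tO(2^{btn})\le\tO(N^b)$. Let $\Next(y)$ be the least model greater than $y$, or \emph{none} if there is no such model. For any $r<2^n$, the circuit $z\mapsto C(z)\wedge(y<z\le r)$ has $n$ inputs and size polynomial in $|C|$. Binary search on $r$ therefore computes $\Next(y)$ with $n+1$ satisfiability tests, in time $\tO(N^b)$.

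Start with $y=-1$ and repeat the following steps.
\begin{enumerate}
\item Output $(y,1),\dots,(y,N-1)$.
\item Compute $y'=\Next(y)$.
\item Output $(y,N)$. Stop if $y'$ is \emph{none}, and otherwise set $y=y'$.
\end{enumerate}
This outputs each solution once and stops right after the last one. Before the $m$th output, $\Next$ has been called exactly $j=\lfloor m/N\rfloor$ times. Since $j$ is a nonnegative integer and $b\ge1$, we have $jN^b\le(jN)^b\le m^b$. Hence
\[
T(C,m)=\tO(m+jN^b)=\tO(m^b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
If $\Dup{t}\in\IncP_a$, then $at\ge s$.
\end{lemma}

\begin{proof}
The circuit $C$ has a model if and only if there are more than $N$ solutions. Run the $\IncP_a$ algorithm until it stops or produces its $(N+1)$th output. This decides $\CSAT$ in time $\tO((N+1)^a)=\tO(2^{atn})$.
\end{proof}

\begin{theorem}\label{thm:main}
If $s>0$, and in particular if $\ETH$ holds, then $\IncP_a\subsetneq\IncP_b$ for all reals $0\le a<b$ with $b\ge1$.
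\end{theorem}

\begin{proof}
Since $s>0$ and $a<b$, there is a rational $t>0$ with $at<s<bt$. Then $\Dup{t}\in\IncP_b$ by Lemma~\ref{lem:upper}, and $\Dup{t}\notin\IncP_a$ by Lemma~\ref{lem:lower}.
\end{proof}

Since $\DelayP\subseteq\IncP_1\subsetneq\IncP_2$, we also recover the separation of delay from incremental time.

\begin{corollary}
If $s>0$, then $\DelayP\neq\IncP$.
\end{corollary}

The condition $b\ge1$ in Theorem~\ref{thm:main} loses nothing. Producing $m$ outputs takes at least $m$ steps, so a problem in $\IncP_b$ with $b<1$ has polynomially many solutions and is already in $\IncP_0$.

The proof also works on scales smaller than $n$, which matters if $3$-$\SAT$ is subexponential. Let $h(n)\le n$ be a nonnegative integer computable in time polynomial in $n$. Suppose that $3$-$\SAT$ can be decided in time $\tO(2^{d\,h(n)})$ for some $d>0$, but not for every $d>0$. Take $s$ to be the infimum of the admissible $d$, and define $\Dup{t}$ on $3$-CNF formulas with $N=2^{\lceil t\,h(n)\rceil}$. Apart from writing $h(n)$ for $n$ in the exponents, only the test for a model in the interval $y<z\le r$ changes. This interval is a union of $O(n)$ sets, each obtained by fixing some leading bits, and bits can be fixed by unit clauses. The test thus amounts to $O(n)$ instances of $3$-$\SAT$ on the same $n$ variables. The conclusion of Theorem~\ref{thm:main} follows under this hypothesis too.

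In both forms we need a scale on which satisfiability has a finite and positive exponent. We do not know how to obtain one from $\mathrm{P}\neq\mathrm{NP}$, so the following question, raised in~\cite{CS17}, is not settled here.

\begin{openproblem}
Does $\mathrm{P}\neq\mathrm{NP}$ imply that $\IncP_a\subsetneq\IncP_b$ for all $1\le a<b$?
\end{openproblem}

\end{document}
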